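\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}
\newcommand{\dotcup}{{\,\dot\cup\,}}

\begin{document}

\title[root systems from weak order]{Root systems and rational growth for groups whose weak order is a semilattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated group with bipartite Cayley graph, whose weak order is a meet semilattice, has a root system, acts geometrically on a contractible complex of simplicial oriented matroids, and has rational growth. This applies to all even meet involution systems in the sense of Dos Santos, Hohlweg and Trufanov. We also give such a system whose Cayley graph is not mediangle and whose language of reduced words is not regular. The proof first analyzes a relation on edges before any roots are available, then recovers the roots from it and counts vertices by means of the resulting cells, which are identified using a theorem of Dyer and Wang.
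\end{abstract}

\maketitle

\section{introduction}

The weak order of a Coxeter group is a meet semilattice, by a theorem of Bj\"orner (see \cite{BB}). The order makes sense for any group with a generating set: $x\leq y$ when $x$ lies on a geodesic from the identity to $y$ in the Cayley graph. Dos Santos, Hohlweg and Trufanov \cite{DHT} recently asked which groups generated by involutions share the semilattice property. Those which also have a sign character are called \emph{even meet involution systems} (EMIS), and they include Coxeter groups and cactus groups. In \cite{DHT} it is shown that an EMIS is finitely presented, that in rank three its Cayley graph is that of a Coxeter system, and that this fails in rank four. Results on growth and biautomaticity are obtained there when the Cayley graph is that of a Coxeter system. For a general EMIS, the last section of \cite{DHT} raises problems on growth series, automatic structures, lattice properties and the connection with the mediangle graphs of Genevois \cite{Gen}.

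We treat three of these problems, in the following precise forms. Is the growth series of every EMIS rational? Is its Cayley graph mediangle? Is its language of reduced words regular? For Coxeter systems all three answers are positive, by \cite{St}, \cite{Gen} and \cite{BH1} respectively. We prove that the first answer is positive in general, and that the other two are negative.

The main obstacle is that an EMIS comes with no reflections and no roots. In Dyer's theory of groupoids with root systems \cite{Dy}, roots are part of the data. Dyer and Wang \cite{DW} proved that, in the finite case, roots together with the lattice property force the structure of a simplicial oriented geometry. Their key tool generalizes a construction of Brink and Howlett \cite{BH2}. It forms a new groupoid out of certain commutative diagrams called squares, and the lattice property is used to control the atomic morphisms of that groupoid. We work with pairs of edges that resemble these squares and can be recognized from the weak orders alone. We form them first, analyze the atomic ones, and obtain the roots from them; the theorem of Dyer and Wang then identifies the resulting cells.

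Our main result (Theorem \ref{main}) concerns any connected bipartite graph whose weak orders, at all base vertices, are meet semilattices. Such a graph always has a root system; equivalently, it embeds isometrically in a hypercube. It is the $1$-skeleton of a contractible complex whose cells are simplicial oriented geometries. If it is locally finite and vertex-transitive, its growth series is given by a finite sum generalizing Steinberg's formula. It follows that every EMIS has rational growth, is of type $F_\infty$ and has the Haagerup property. It also follows that a finite involution system is an EMIS exactly when its Cayley graph is the tope graph of a simplicial oriented geometry. We then determine which EMIS are mediangle, and construct one of rank seven which is not and whose reduced words do not form a regular language.

The closest earlier work is that of Chepoi and Knauer \cite{CK}, who constructed the cell complex for bipartite mediangle graphs, also by way of the semilattice property. Those graphs were already known to embed in hypercubes \cite{Gen}. Our passage from roots to cells follows the same route as theirs; what is new is that roots exist without any further hypothesis. Scott \cite{Sc} found the growth formula when all cells are cubes. To handle cells which are not vertex-transitive we use the weightings of Leinster's theory of magnitude \cite{Le}. For finite real hyperplane arrangements, Koizumi and Liu \cite{KL} have a related decomposition of magnitude over faces and a related statement about roots of unity. We do not decide whether every EMIS is automatic or biautomatic.

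\section{Preliminaries}

\subsection{Weak orders}\label{weak}
All graphs are simple and connected, and may be infinite. We identify a set of vertices with the subgraph it induces. Write $d$ for distance, and $I(x,y)$ for the \emph{interval} of vertices lying on geodesics from $x$ to $y$. A set is \emph{convex} if it contains $I(x,y)$ whenever it contains $x$ and $y$. The \emph{weak order at} a vertex $o$ is defined by $x\leq_o y\iff x\in I(o,y)$. We often use that $x\leq_o y\leq_o z$ implies $y\in I(x,z)$.

Following \cite{BC}, a graph is \emph{apiculate} if all its weak orders are meet semilattices. This means that for all $o,x,y$ there is a vertex $x\wedge_o y$ with
\[
I(o,x)\cap I(o,y)=I(o,x\wedge_o y).
\]
Descending chains are finite, so every non-empty set then has a meet, and every set which is bounded above has a join $\bigvee_o$. Convex subgraphs of apiculate graphs are apiculate.

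\begin{example}\label{groups}
Let $W$ be a group with a finite generating set $S=S^{-1}$, and suppose that some homomorphism $W\to\{\pm1\}$ sends every element of $S$ to $-1$. The Cayley graph is then bipartite and vertex-transitive. It is apiculate if and only if the weak order at the identity is a meet semilattice. When this holds and $S$ consists of involutions, $(W,S)$ is an EMIS, of \emph{rank} $|S|$.
\end{example}

\subsection{Root systems}\label{roots}
Let $\Gamma$ be bipartite. For an oriented edge $e=(u,v)$, put $-e=(v,u)$ and
\[
H_e=\{h\mid d(h,v)<d(h,u)\}=\{h\mid v\leq_u h\}.
\]
Thus $H_e$ is an upper set for $\leq_u$, and its complement is $H_{-e}$. Let $\Phi$ be the set of all the sets $H_e$, with complementation as involution. We say that $\Gamma$ \emph{has a root system} if, for every oriented edge $(x,y)$, the only member of $\Phi$ containing $y$ and not $x$ is $H_{(x,y)}$. The members of $\Phi$ are then called \emph{roots}.

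Assume that this holds. Let $\Phi_x^+$ be the set of roots not containing $x$, and let $\Phi(x,y)=\Phi_x^+\setminus\Phi_y^+$. Along a geodesic $x_0,\dots,x_n$, the root of the edge $(x_{i-1},x_i)$ contains $x_j$ exactly when $j\geq i$. Hence roots are convex, and
\[
d(x,y)=|\Phi(x,y)|,\qquad x\leq_o y\iff \Phi(o,x)\subseteq\Phi(o,y).
\]
So $\Gamma$ embeds isometrically in a hypercube, that is, it is a partial cube. The intersection of the roots containing a non-empty finite set $X$ is convex. It is also finite, since for fixed $o\in X$ its members $y$ satisfy $\Phi(o,y)\subseteq\bigcup_{x\in X}\Phi(o,x)$. In particular, intervals are finite and convex.

Consider the groupoid on the vertices of $\Gamma$ with one morphism between any two, acting trivially on $\Phi$. With the positive systems $\Phi_x^+$, it is a connected, simply connected, real, principal signed groupoid set in the sense of \cite{DW}. Its inversion sets are the sets $\Phi(x,y)$.

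\subsection{Cells}\label{cells}
A \emph{cell} is a non-empty set $F$ of vertices such that for each $z\in F$ there is a vertex $\bar z$ with $I(z,\bar z)=F$. By the triangle inequality, $d(z,\bar z)$ is the diameter of $F$, which we denote by $N(F)$. Vertices, edges and convex even cycles are cells. In a partial cube, the cells are the antipodal subgraphs of \cite{KM}.

A set $F$ is \emph{gated} if every vertex $h$ has a \emph{gate} $g\in F$, meaning that $g\in I(z,h)$ for all $z\in F$.

\begin{lemma}\label{gate}
Let $F$ be a cell of a bipartite apiculate graph.

(a) $F$ is gated.

(b) For $z\in F$, the vertex $\bar z$ is the join, in $\leq_z$, of the neighbors of $z$ in $F$. In particular, $F$ is determined by its edges at $z$.
\end{lemma}

\begin{proof}
(a) Fix $h$. For $z\in F$ put $g_z=\bar z\wedge_z h$, so that $F\cap I(z,h)=I(z,g_z)$. Since $F$ is connected, it suffices to prove $g_z=g_y$ for adjacent $z,y\in F$. The graph is bipartite, so we may assume $z\in I(y,h)$. Then $g_z\in F\cap I(y,h)$, so $g_z\leq_y g_y\leq_y h$, and hence $g_y\in I(g_z,h)$. As $g_z\leq_z h$, this gives $g_z\leq_z g_y\leq_z h$. Now $g_y\in F\cap I(z,h)=I(z,g_z)$, and so $g_y=g_z$.

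(b) Let $j\in F$ be the join, and suppose $j\neq\bar z$. Then $\bar j\neq z$, so some neighbor $s$ of $z$ lies in $I(z,\bar j)\subseteq F$. Also $s\leq_z j$. Therefore $d(j,\bar j)\leq d(j,z)+d(z,\bar j)-2$, contrary to $z\in I(j,\bar j)$.
\end{proof}

We quote two results on oriented matroids. A \emph{simplicial oriented geometry} is a finite simple oriented matroid all of whose topes are simplicial. Its tope graph is regular, of degree equal to its rank.

\begin{theorem}[{\cite[Theorem 4.7]{DW}}]\label{DWthm}
Let $F$ be a finite bipartite graph with a root system, all of whose weak orders are lattices. Then the sets $\Phi_x^+$ are the topes of a simplicial oriented geometry, whose tope graph is $F$. Conversely, all weak orders of the tope graph of a simplicial oriented geometry are lattices.
\end{theorem}

The converse statement goes back to \cite{BEZ}.

\begin{theorem}[{\cite[Theorem 1.1]{KM} and \cite{BCK}}]\label{COM}
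Let $K$ be a finite partial cube in which every cell is gated. Then $K$ is the tope graph of a complex of oriented matroids, whose faces correspond to the cells of $K$. Ordered by inclusion, these cells form the face poset of a contractible regular CW complex. The dimension of a cell is the rank of its oriented matroid.
\end{theorem}

\subsection{Mediangle graphs}\label{med}
For a bipartite graph, the definition in \cite{Gen} reduces to the following two conditions.

(M1) If $x$ and $y$ are distinct neighbors of $z$ lying in $I(z,o)$, then some convex cycle contains the edges $zx$ and $zy$, and its vertex opposite to $z$ lies in $I(o,x)\cap I(o,y)$.

(M2) Two distinct convex cycles have at most one edge in common.

\section{Squares without roots}

In this section $\Gamma$ is a bipartite apiculate graph. We show that it has a root system.

\begin{definition}
A \emph{square} is a pair $(e,f)$ of oriented edges $e=(u,v)$ and $f=(x,y)$ such that $x\notin H_e$ and $y\in H_e$.
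\end{definition}

Put $k=d(u,x)$. For a square we have $d(v,x)=k+1$ and $d(v,y)=d(u,y)-1\leq k$. It follows that $(e,f)$ is a square if and only if
\[
d(u,x)=d(v,y)=k,\qquad d(u,y)=d(v,x)=k+1.
\]
We call $k$ the \emph{width} of the square and $I(u,y)$ its \emph{interval}. Note that $x\leq_u y$ and $I(u,y)\cap H_e=I(v,y)$. If $(e,f)$ is a square, then so are $(f,e)$ and the \emph{reversed} square $(-e,-f)$.

This is the relation on edges used by Djokovi\'c \cite{Dj}. In the presence of roots, it describes the squares of \cite[Section 3]{DW} having a simple morphism on two opposite sides. There, two adjacent squares always compose to a square, and this gives the groupoid of the generalized Brink-Howlett construction. Here that property has to be proved. We shall show that $H_e=H_f$ for every square $(e,f)$, so that the components of the groupoid of squares are in bijection with $\Phi$.

\begin{lemma}\label{unique}
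Given $e$ and $y$, there is at most one $x$ such that $(e,(x,y))$ is a square.
\end{lemma}

\begin{proof}
Let $e=(u,v)$, and suppose that $x$ and $x'$ are two such vertices. In $\leq_v$ both cover $y$, so $x\wedge_v x'=y$. Both lie above $u$, so $u\leq_v y$. This contradicts $y\in H_e$.
\end{proof}

\subsection{}\label{hyp}
Let $(e,f)=((u,v),(x,y))$ be a square of width $k\geq1$. Say that an oriented edge $g=(p,p')$ \emph{splits} it if $(e,g)$ is a square and $p'\in I(v,y)\setminus\{v,y\}$. The square is \emph{atomic} if no edge splits it.

In \ref{split}--\ref{polygon} we fix $k\geq 1$ and make the inductive assumption that
\begin{equation}\label{ind}
H_e=H_f\quad\text{for every square $(e,f)$ of width less than $k$.}
\end{equation}

\begin{lemma}\label{split}
If $g=(p,p')$ splits a square $(e,f)=((u,v),(x,y))$ of width $k$, then $H_e=H_f$ and $p\in I(u,x)\setminus\{u,x\}$.
\end{lemma}

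\begin{proof}
The square $(e,g)$ has width $d(v,p')<k$, so $H_g=H_e$. Therefore $(g,f)$ is a square. Its width is $d(p',y)<k$, so $H_g=H_f$. Finally, $d(u,p)=d(v,p')$ and $d(p,x)=d(p',y)$ are positive and have sum $k$.
\end{proof}

\begin{lemma}\label{atomic}
Let $(e,f)=((u,v),(x,y))$ be an atomic square of width $k$, with interval $J$.

(a) If $z\leq_u z'$ are in $J\setminus\{u,y\}$ and $z\notin H_e$, then $z'\notin H_e$.

(b) $J=I(u,x)\dotcup I(v,y)$.

(c) The reversed square is atomic and has interval $J$.

(d) Let $a$ be a neighbor of $u$ in $I(u,x)$, and let $b$ be a neighbor of $y$ in $I(v,y)$. Then $((u,a),(b,y))$ is an atomic square of width $k$ with interval $J$.

(e) The vertex $u$ has exactly two neighbors in $J$.
\end{lemma}

\begin{proof}
(a) Otherwise a geodesic from $z$ to $z'$ enters $H_e$ by an edge $(p,p')$. We have $p'\in J\cap H_e=I(v,y)$. Also $p'\neq y$ because $p'\leq_u z'$, and $p'\neq v$ because $d(u,p')>d(u,z)\geq1$. So this edge splits the square, a contradiction.

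(b) We know that $J\cap H_e=I(v,y)$. Since $H_e$ is an upper set not containing $x$, we have $I(u,x)\subseteq J\setminus H_e$. Conversely, let $z\in J\setminus H_e$ with $z\neq u$, and let $p$ be the vertex preceding $y$ on a geodesic from $z$ to $y$. By (a), $p\notin H_e$. Lemma \ref{unique} gives $p=x$, so $z\leq_u x$.

(c) Suppose that $(p',p)$ splits $(-e,-f)$. Lemma \ref{split}, applied to the reversed square, gives $p'\in I(v,y)\setminus\{v,y\}$. Then $(p,p')$ splits $(e,f)$, which is impossible. The two intervals agree by (b).

(d) Note that $a\notin H_e$ and $b\in H_e$, and that both lie in $J\setminus\{u,y\}$. By (a), $a\not\leq_u b$, whereas $a\leq_u y$. So $((u,a),(b,y))$ is a square, of width $d(u,b)=k$ and with interval $J$. Suppose that $(p,p')$ splits it. Then $p'\in I(a,y)\setminus\{a,y\}$, and Lemma \ref{split} gives $p\in I(u,b)\setminus\{u,b\}$. Applying (a) to $a\leq_u p'$ shows that $p'\notin H_e$. As $p\leq_u p'$, also $p\notin H_e$. Applying (a) to $p\leq_u b$ now gives $b\notin H_e$, a contradiction.

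(e) By (b), the neighbors of $u$ in $J$ are $v$ and the vertices $a$ as in (d). Fix $b$ as in (d). For each such $a$, the pair $((y,b),(a,u))$ is a square, so $a$ is unique by Lemma \ref{unique}.
\end{proof}

\begin{proposition}\label{polygon}
The interval of an atomic square of width $k$ is a cycle of length $2k+2$, and is a cell.
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{atomic}. Form a cycle from the edge $(v,u)$, a geodesic from $u$ to $x$, the edge $(x,y)$ and a geodesic from $y$ to $v$. Denote its vertices by $z_i$, with $i$ taken modulo $2k+2$, so that
\[
z_0=v,\qquad z_1=u,\qquad z_{k+1}=x,\qquad z_{k+2}=y.
\]
We claim that for every $i$,
\[
Q_i=\bigl((z_{i+1},z_i),\,(z_{i+k+1},z_{i+k+2})\bigr)
\]
is an atomic square of width $k$ with interval $J$. This holds for $i=0$. If it holds for $i$, then the two arcs of the cycle joining the edges of $Q_i$ have length $k$, so they are geodesics. Hence Lemma \ref{atomic}(d) applies to $Q_i$ with $a=z_{i+2}$ and $b=z_{i+k+3}$. The reverse of the resulting square is $Q_{i+1}$, and the claim follows from Lemma \ref{atomic}(c).

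Thus $I(z_{i+1},z_{i+k+2})=J$ for all $i$. By Lemma \ref{atomic}(e), the only neighbors of $z_{i+1}$ in $J$ are $z_i$ and $z_{i+2}$. Since $J$ is connected, it equals the cycle, and it is a cell.
\end{proof}

\begin{proposition}\label{rootsys}
Every square $(e,f)$ satisfies $H_e=H_f$. Thus $\Gamma$ has a root system.
\end{proposition}

\begin{proof}
Use induction on the width $k$. If $k=0$ then $e=f$. Let $k\geq1$ and assume \eqref{ind}. By Lemma \ref{split} we may suppose that $(e,f)=((u,v),(x,y))$ is atomic. Its interval $J$ is then a cell, and so is gated by Lemma \ref{gate}.

Let $h$ be any vertex, with gate $g\in J$. Since $d(z,h)=d(z,g)+d(g,h)$ for $z\in\{u,v,x,y\}$, we have $h\in H_e\iff g\in H_e$ and $h\in H_f\iff g\in H_f$. By Lemma \ref{atomic}(b) there are two cases. If $g\in I(u,x)$, then $g\leq_u x\leq_u y$ and $g\leq_x u\leq_x v$, so $g$ lies in neither $H_f$ nor $H_e$. If $g\in I(v,y)$, then by symmetry it lies in both. Hence $H_e=H_f$.
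\end{proof}

In particular, Proposition \ref{polygon} holds for all $k$ without any assumption.

\section{Main Result and the Proof}

In \ref{complex}--\ref{medcrit}, $\Gamma$ is a bipartite apiculate graph. We use its root system and the consequences listed in \ref{roots} freely.

\begin{lemma}\label{complex}
Each cell $F$ is the tope graph of a simplicial oriented geometry, whose rank we denote by $r(F)$. The cells form the face poset of a contractible regular CW complex $\Sigma$ with $1$-skeleton $\Gamma$, in which $F$ has dimension $r(F)$. For all vertices $o$ and $w$,
\begin{equation}\label{euler}
\sum_{F\subseteq I(o,w)}(-1)^{r(F)}=1.
\end{equation}
\end{lemma}

\begin{proof}
A cell is an interval, so it is finite and convex. Hence it is apiculate and has a root system. Each of its weak orders is a meet semilattice with a maximum, and so is a lattice. Theorem \ref{DWthm} gives the first assertion.

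By Lemma \ref{gate}(a), Theorem \ref{COM} applies to every non-empty finite convex subgraph $K$. Every finite set of vertices lies in such a $K$. So the complexes of these subgraphs form a directed family of contractible subcomplexes of a regular CW complex $\Sigma$, and their union $\Sigma$ is contractible. Equation \eqref{euler} computes the Euler characteristic for $K=I(o,w)$.
\end{proof}

\subsection{}\label{weights}
Let $q$ be an indeterminate and $F$ a cell. The matrix $(q^{d(x,y)})_{x,y\in F}$ is the identity modulo $q$. Hence there are unique elements $\mu_F(y)\in\mathbb{Q}(q)\cap\mathbb{Z}[[q]]$, for $y\in F$, such that
\begin{equation}\label{weight}
\sum_{y\in F}q^{d(x,y)}\mu_F(y)=1\qquad\text{for all $x\in F$}.
\end{equation}
This is the weighting of $F$ in the sense of \cite{Le}. If $\Gamma$ is locally finite, Lemma \ref{gate}(b) shows that a vertex $y$ lies in only finitely many cells. We may then define the rational function
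\[
\nu(y)=\sum_{F\ni y}(-1)^{r(F)}q^{N(F)}\mu_F(y).
\]

\begin{proposition}\label{identity}
Assume that $\Gamma$ is locally finite.

(a) For every vertex $o$, one has $\sum_{y}q^{d(o,y)}\nu(y)=1$ in $\mathbb{Z}[[q]]$.

(b) All poles of the functions $\mu_F(y)$ and $\nu(y)$ are roots of unity.
\end{proposition}

\begin{proof}
(a) For a cell $F$, let $g$ be the gate of $o$ in $F$ and put $\tau(F)=\bar g$. Since $g$ is the gate,
\[
F\subseteq I(o,\tau(F)),\qquad d(o,\tau(F))=d(o,g)+N(F).
\]
So $F\subseteq I(o,w)$ if and only if $\tau(F)\leq_o w$. Let $c(v)$ be the sum of $(-1)^{r(F)}$ over the cells with $\tau(F)=v$. Then \eqref{euler} says that $\sum_{v\leq_o w}c(v)=1$ for all $w$. By induction on $d(o,w)$, we get $c(o)=1$ and $c(w)=0$ for $w\neq o$. Therefore
\[
\sum_F(-1)^{r(F)}q^{d(o,\tau(F))}=1.
\]
On the other hand, \eqref{weight} with $x=g$ gives
\[
q^{d(o,\tau(F))}=q^{N(F)}q^{d(o,g)}=q^{N(F)}\sum_{y\in F}q^{d(o,y)}\mu_F(y).
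\]
Substitute this and interchange the sums. That is legitimate because only finitely many cells meet any ball about $o$.

(b) If $F$ is a vertex then $\mu_F=1$. Otherwise, apply (a) to the graph $F$. By uniqueness in \eqref{weight}, the function $\nu$ of that graph is $\mu_F$. This means that
\[
\bigl(1-(-1)^{r(F)}q^{N(F)}\bigr)\mu_F(y)=\sum_{y\in E\subsetneq F}(-1)^{r(E)}q^{N(E)}\mu_E(y),
\]
where $E$ runs over cells. Since $N(F)\geq1$, the result follows by induction on $|F|$.
\end{proof}

We can now state and prove our main theorem.

\begin{theorem}\label{main}
Let $\Gamma$ be a connected bipartite graph all of whose weak orders are meet semilattices.

(a) $\Gamma$ has a root system. In particular, it is a partial cube.

(b) $\Gamma$ is the $1$-skeleton of a contractible regular CW complex, whose cells are gated and are tope graphs of simplicial oriented geometries.

(c) If $\Gamma$ is locally finite and vertex-transitive, then its growth series $\gamma(q)=\sum_y q^{d(o,y)}$ satisfies
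\[
\frac1{\gamma(q)}=\sum_{F\ni o}(-1)^{r(F)}q^{N(F)}\mu_F(o).
\]
In particular, $\gamma(q)$ is a rational function, and all its zeros are roots of unity.

(d) If $\Gamma$ is finite and vertex-transitive, then it is the tope graph of a simplicial oriented geometry.
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{rootsys}, and (b) follows from Lemmas \ref{gate} and \ref{complex}. In (c), transitivity makes $\nu$ constant. So Proposition \ref{identity}(a) reads $\gamma(q)\nu(o)=1$, and the assertion on zeros follows from Proposition \ref{identity}(b).

For (d), we compute the mean distance from $o$ in two ways. The series $\gamma$ is now a polynomial, of degree $D$ say. Its zeros $\zeta$ lie on the unit circle and differ from $1$, so each $1/(1-\zeta)$ has real part $1/2$. Hence the mean distance is
\[
\frac{\gamma'(1)}{\gamma(1)}=\sum_\zeta\frac1{1-\zeta}=\frac D2.
\]
Next, for an edge $e=(u,v)$, transitivity gives
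\[
0=\sum_h\bigl(d(h,u)-d(h,v)\bigr)=|H_e|-|H_{-e}|.
\]
So every root contains half of the vertices. Since $d(o,y)$ counts the roots in $\Phi_o^+$ which contain $y$, the mean distance is also $|\Phi_o^+|/2$.

Thus $D=|\Phi_o^+|$. A vertex $w$ at distance $D$ from $o$ therefore has $\Phi(o,w)=\Phi_o^+$, and so $I(o,w)=\Gamma$. This holds for every $o$. Hence $\Gamma$ is a cell, and (b) applies.
\end{proof}

\begin{example}
For the Cayley graph of a Coxeter system $(W,S)$, the cells containing the identity are the finite standard parabolic subgroups $W_J$. Such a cell has rank $|J|$, its diameter is the length of its longest element, and its weighting is the constant $1/W_J(q)$, where $W_J(q)$ is the Poincar\'e polynomial. So Theorem \ref{main}(c) reduces to Steinberg's formula \cite{St}.
\end{example}

\begin{corollary}\label{groupcor}
Let $(W,S)$ be as in Example \ref{groups}, and assume that its weak order is a meet semilattice. This holds in particular for any EMIS.

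(a) The growth series of $(W,S)$ is rational.

(b) $W$ is of type $F_\infty$.

(c) $W$ has the Haagerup property. So if it is infinite, it does not have property (T).

(d) If $W$ is finite, its weak order is a lattice. A finite group with a generating set of involutions is an EMIS if and only if its Cayley graph is the tope graph of a simplicial oriented geometry.
\end{corollary}

\begin{proof}
Part (a) is Theorem \ref{main}(c). The group acts on the barycentric subdivision of $\Sigma$ with finite stabilizers and finitely many orbits of simplices, which gives (b) (see \cite[Section 7.3]{Geo}). For (c), let $\chi_w$ be the characteristic function of $\Phi_w^+$. Then $w\mapsto\chi_w-\chi_1$ is a cocycle with values in $\ell^2(\Phi)$. Its squared norm is $2d(1,w)$, so it is proper. Part (d) follows from Theorems \ref{main}(d) and \ref{DWthm}, since tope graphs are bipartite.
\end{proof}

We turn to the other two questions of the introduction. For an EMIS, the next result says that the Cayley graph is mediangle exactly when no join of two generators has a third generator as a prefix.

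\begin{proposition}\label{medcrit}
The graph $\Gamma$ is mediangle if and only if the following holds: whenever distinct neighbors $x,y$ of a vertex $z$ have a join $j=x\vee_z y$, they are the only neighbors of $z$ in $I(z,j)$.
\end{proposition}

\begin{proof}
A convex cycle through the edges $zx$ and $zy$ is a cell, so it equals $I(z,x\vee_z y)$ by Lemma \ref{gate}(b). Therefore (M1), applied with $o=j$, implies the stated condition. Moreover (M2) always holds. Indeed, the intersection of two convex cycles is connected, so if it contains two edges then it contains two consecutive edges, and these determine the cycle.

Conversely, assume the condition, and let $x,y,z,o$ be as in (M1). Then $j=x\vee_z y$ exists and $j\leq_z o$, so $j\in I(o,x)\cap I(o,y)$. Put $e=(z,x)$. A geodesic from $y$ to $j$ enters $H_e$ at a vertex lying above both $x$ and $y$, and hence at $j$. This gives a square $(e,f)$ of positive width with interval $I(z,j)$.

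Suppose that $(p,p')$ splits this square. Then $p\in I(z,j)\setminus H_e$ and $p\neq z$. So $p$ lies above a neighbor of $z$ other than $x$, which must be $y$. Hence $p'$ lies above $x$ and $y$ and strictly below $j$, which is impossible. So the square is atomic, and $I(z,j)$ is a convex cycle by Proposition \ref{polygon}. This proves (M1).
\end{proof}

\begin{lemma}\label{glue}
Let a bipartite graph be the union of two apiculate subgraphs $\Gamma_1$ and $\Gamma_2$ whose intersection is a single edge $uv$. Then $\Gamma_1$ and $\Gamma_2$ are convex, and their union is apiculate.
\end{lemma}

\begin{proof}
A path which leaves $\Gamma_i$ and returns to it can be shortened, so each $\Gamma_i$ is convex. For any vertex $y$, let $\pi y$ be whichever of $u,v$ is nearer to $y$. Take a base vertex $o$; by symmetry we may assume $o\in\Gamma_1$ and $\pi o=u$. For $y\in\Gamma_2$ we have
\[
I(o,y)\cap\Gamma_1=I(o,\pi y),\qquad I(o,y)\cap\Gamma_2=I(u,y).
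\]
So if $x\in\Gamma_1$ and $y\in\Gamma_2$, their meet is $x\wedge_o\pi y$. If $x,y\in\Gamma_2$, put $m=x\wedge_u y$. Then $\pi m=v$ if and only if $\pi x=\pi y=v$. Since $I(o,u)\subseteq I(o,v)$, the displayed formulae give $I(o,x)\cap I(o,y)=I(o,m)$. The case $x,y\in\Gamma_1$ follows from convexity.
\end{proof}

\subsection{}\label{exdef}
Put $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(-1,0)$ and $v_4=(0,-1)$. Let $P$ be the group generated by the four half-turns $s_i\colon p\mapsto v_i-p$ of $\mathbb{Z}^2$. It consists of the maps $p\mapsto(-1)^{m+n}p+(m,n)$ with $m,n\in\mathbb{Z}$. So it acts simply transitively on $\mathbb{Z}^2$, and evaluation at the origin identifies its Cayley graph with the square grid. The edges labelled $s_1$ or $s_2$ form the disjoint staircases
\[
L_k=\{(m,n)\mid m+n\in\{2k,2k+1\}\},\qquad k\in\mathbb{Z},
\]
each of which is a geodesic line. Let $t$ have order two, and define
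\[
W=P*\langle t\rangle,\qquad S=\{s_1,\ s_2,\ s_3,\ s_4,\ t,\ ts_1t,\ ts_2t\}.
\]

\begin{theorem}\label{example}
The pair $(W,S)$ of \ref{exdef} is an EMIS of rank seven. Its Cayley graph is not mediangle, and its language of reduced words is not regular.
\end{theorem}

\begin{proof}
The sign of the linear part on $P$, together with $t\mapsto-1$, defines a sign character.

For each coset $wP$, consider the subgraph with vertex set $wP\cup wPt$ formed by the $s_i$-edges within $wP$, the $t$-edges between $wP$ and $wPt$, and the edges within $wPt$ labelled $ts_1t$ or $ts_2t$. Call these subgraphs \emph{pieces}. Every edge of the Cayley graph lies in a piece, and a vertex $w$ lies in exactly two, namely those of $wP$ and $wtP$. By the normal form for free products, joining $wP$ to $wtP$ for each $t$-edge $\{w,wt\}$ makes the set of cosets into a tree. So two pieces meet only if they are adjacent in this tree, and then they meet in a single edge. Suppose that we know the pieces are apiculate. Applying Lemma \ref{glue} to finite subtrees then shows that the pieces are convex and that the Cayley graph is apiculate.

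All pieces are isomorphic to the piece $Y$ of $P$, which we describe as follows. Let $T$ be the star with center $*$ and leaves $k\in\mathbb{Z}$. Then $Y$ is the subgraph of $\mathbb{Z}^2\times T$ induced on
\[
\bigl(\mathbb{Z}^2\times\{*\}\bigr)\ \cup\ \bigcup_k\bigl(L_k\times\{k\}\bigr),
\]
where an element $p\in P$ lying in $L_k$ corresponds to $(p,*)$, and $pt$ corresponds to $(p,k)$. Call $L_k\times\{k\}$ the $k$th \emph{rim}. The subgraph $Y$ is isometric, since two vertices of one rim are joined along it, and any other two are joined through $\mathbb{Z}^2\times\{*\}$.

The graph $\mathbb{Z}^2\times T$ is a product of trees. So any three vertices $o,x,y$ of $Y$ have a median $m$ in it, and
\[
I_Y(o,x)\cap I_Y(o,y)=I(o,m)\cap Y,
\]
where $I_Y$ and $I$ denote intervals in $Y$ and in the product. We must show that this set has a maximum in $\leq_o$. This is clear if $m\in Y$. Otherwise $m=(p,k)$ with $p\notin L_k$, and at least two of $o,x,y$ lie on the $k$th rim. If $o$ is one of them, the set is contained in a segment of the rim starting at $o$, so it is a finite chain. If not, then $x$ and $y$ lie on the rim. In that case no vertex $z$ of the rim lies in $I(o,m)$: for then $m$ would be the median of $z,x,y$, which lies on the rim because the rim is a geodesic line. So the set has maximum $(p,*)$. Hence $Y$ is apiculate, and $(W,S)$ is an EMIS.

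Now let $z=((0,0),0)$ and $j=((1,1),*)$. The interval $I_Y(z,j)$ is a $3$-cube with the vertex $((1,1),0)$ removed. So the neighbors $((1,0),0)$ and $((0,1),0)$ of $z$ have join $j$, and a third neighbor $((0,0),*)$ lies below $j$. By Proposition \ref{medcrit}, the Cayley graph is not mediangle.

Finally, $s_1s_3$ and $s_4s_2$ are the translations by $(2,0)$ and $(0,-2)$. For $n,m\geq0$, consider the word
\[
t\,(s_1s_3)^n(s_4s_2)^m\,t,
\]
which has length $2n+2m+2$. Read from the vertex $z$, it labels a path in $Y$ ending at $((2n,-2m),\,n-m)$. The distance between its endpoints is $2n+2m+2$ if $n\neq m$, and is $2n+2m$ if $n=m$. So the word is reduced if and only if $n\neq m$. Thus the language of reduced words meets the regular language $t(s_1s_3)^*(s_4s_2)^*t$ in a language which is not regular.
\end{proof}

\section{Final comments and open questions}

\subsection{}
In the proof of Theorem \ref{example}, the join of two atoms lies above a third atom. So the weak order of an EMIS need not be semidistributive, and its root system need not have the join orthogonality property required of the rootoids of \cite{Dy}. This is why Section 3 works with atomic squares directly, and does not use the joins of squares on which \cite{DW} relies.

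\subsection{}
A standard way to prove rational growth is to show that there are finitely many cone types. Theorem \ref{example} shows that this method cannot prove Corollary \ref{groupcor}(a). The failure of regularity, caused by comparing two exponents in a plane, resembles that in an example of Cannon described in \cite{NS}.

\subsection{}
The following questions remain open.
\begin{enumerate}
\item Is every EMIS automatic, or biautomatic? Theorem \ref{example} only rules out using the language of all reduced words.
\item Is the language of reduced words regular when the Cayley graph is mediangle?
\item Is the growth series rational when the weak order is a meet semilattice but there is no sign character? Odd cycles are apiculate, so Theorem \ref{main}(a) does not extend to that setting as it stands.
\end{enumerate}

\end{document}
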